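\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{condition}[theorem]{Condition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathcal D}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}

\title[A direct proof of the Poisson representation]{A direct proof of the Poisson
representation of branching Markov and measure-valued branching processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kurtz and Rodrigues represented branching Markov processes with spatially varying
rates, and their measure-valued limits, by particles that carry moving levels. Given
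the history of the population, the levels are independent and uniform, or Poisson in
the limit. Their proof rests on the Markov mapping theorem. We give a short,
self-contained proof that applies to arbitrary solutions of the martingale problem and
treats finite, locally finite and measure-valued populations together.

The population is observed at the times of a fast Poisson clock. After a correction by
the generator, the prescribed distributions of the particle system at consecutive
times are in convex order. They can therefore be joined into a Markov chain, and any
limit of these chains is the required representation.
\end{abstract}

\maketitle

\section{Introduction}

Individuals disappear from a population model when one passes to a measure-valued
limit. Lookdown constructions retain them by giving each one a level. The levels are
integers in \cite{DK96,DK99} and real numbers in \cite{K00}. Kurtz and Rodrigues
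\cite{KR11} let the levels move, and so obtained a representation that allows
location-dependent rates, supercritical branching and infinite mass. Their main result
(Theorems 3.2 and 3.4 and Section 3.4 of \cite{KR11}) says that, under a moment
condition, every solution of the martingale problem for the population is the
projection of a solution of the martingale problem for the particles with levels.
Given the past of the population, the levels are independent and uniform in the
discrete case and Poisson in the measure-valued case. No uniqueness is assumed. In
particular, the population need not be Markov, and it is not given with a genealogy.

The proof in \cite{KR11} consists of a calculation with generators and an appeal to
the Markov mapping theorem, which contains the difficulty. Later constructions
\cite{EK19,EKLRT} use the same tool. That theorem, a martingale problem version of a
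result of Rogers and Pitman \cite{RP81}, is reached in three stages. Echeverr\'{\i}a's
theorem \cite{Ech82}, as extended in \cite{BK93,KS01}, produces a stationary process
from a measure that annihilates a generator. The stationary result, applied to an
enlarged generator, then produces a process from a solution of the forward equation.
Finally, the forward equation result is applied to a second enlargement, in which
auxiliary processes record the observed past \cite{K98,KN11}.

Here we replace these three stages by one discrete approximation, built directly over
the given population. Between two ticks of a Poisson clock, the martingale property
becomes a resolvent identity. This identity implies a convex order relation, in which
the whole past of the population is one extra real coordinate. Strassen's theorem then
supplies the transition from one tick to the next, and we let the clock speed up. No
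stationary process or enlarged generator is needed, and the continuity and graph
separability assumptions on the generator drop out. Apart from standard measure
theory, we use only Strassen's theorem in $\R^d$, whose short proof is included, and
Aldous's tightness criterion.

Several ingredients are borrowed. The generator calculation is that of \cite{KR11}.
Convex functions and resolvent steps are the basis of the proof of Echeverr\'{\i}a's
theorem (see \cite{EK86}, Theorem 4.9.17), and compactification by countably many test
functions is used in \cite{BK93}. Combining Strassen's theorem with compactness is the
usual way to fit a martingale to given marginals \cite{Kel72,HR13}. The statement of
Theorem \ref{lift} is a variant of results on the filtered martingale problem in
\cite{K98,KN11}. Our contribution is the direct proof.

Section \ref{simple} presents the two calculations behind the proof in simple
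settings. Section \ref{rep} states the representation theorem and reduces it to a
lifting theorem, which is proved in Section \ref{lifting}. The Appendix contains the
results of Strassen and Aldous.

\section{Simple examples}\label{simple}

\subsection{A population without locations}\label{noloc}
Let $0<r\le\infty$, $a\ge0$ and $b\in\R$. A particle at level $u\in[0,r)$ produces
offspring at levels $v\in(u,r)$ with intensity $2a\,dv$. Its own level follows
$\dot u=au^2-bu$, and it dies on reaching $r$. Let $g\in C^1[0,\infty)$ equal $1$ on
$[r_g,\infty)$ for some finite $r_g\le r$. On the function $\prod_ig(u_i)$, the
generator acts by replacing one factor $g$ at a time with
\[
L_0g(u)=2ag(u)\int_u^r(g(v)-1)\,dv+(au^2-bu)g'(u).
\]
Put $I(u)=\int_u^r(1-g(v))\,dv$ and $\beta=I(0)$. Since $I'=g-1$, the function $L_0g$
is the derivative of $(au^2-bu)I'-(2au-b)I-aI^2$. Hence
\begin{equation}\label{avg}
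\int_0^rL_0g(u)\,du=a\beta^2-b\beta .
\end{equation}
If $r<\infty$ and $\widehat g=r^{-1}\int_0^rg(u)\,du=1-\beta/r$, this reads
\begin{equation}\label{avg2}
r^{-1}\int_0^rL_0g(u)\,du=ra(\widehat g^{\,2}-\widehat g)+(ra-b)(1-\widehat g).
\end{equation}
So averaging over uniform levels gives births at rate $ra$ and deaths at rate $ra-b$.

\subsection{A single time step}\label{step}
Let $S$ be a standard Borel space, and let $\D$ be an algebra of bounded Borel
functions on $S$ that contains the constants. Let $A$ be a linear map from $\D$ to the
real Borel functions on $S$ that satisfies the \emph{minimum principle}:
\[
f\in\D,\quad f(z)=\inf f\qquad\Longrightarrow\qquad Af(z)\ge0 .
\]
In particular, $A1=0$. For $F=(f_1,\dots,f_n)\in\D^n$, write $AF=(Af_1,\dots,Af_n)$.

\begin{lemma}\label{convex}
Let $W,c$ be random variables in $[0,1]$, and let $z,z'$ be random variables in $S$.
Suppose that, for all $f\in\D$, $cAf(z')$ is integrable and
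\begin{equation}\label{resolv}
\E[f(z)\mid W]=\E[f(z')-cAf(z')\mid W].
\end{equation}
For $F\in\D^n$, set $V=(W,F(z))$ and $V'=(W,F(z')-cAF(z'))$. Then
$\E\varphi(V)\le\E\varphi(V')$ for every convex Lipschitz function $\varphi$ on
$\R^{1+n}$.
\end{lemma}

\begin{proof}
Let $Q$ be a closed bounded box containing $[0,1]\times F(S)$, and let $\nabla$ denote
the gradient in the last $n$ variables. First let $\varphi$ be a polynomial that is
convex on $Q$. For $w\in[0,1]$ and $y\in S$, the function
\[
\varphi(w,F)-\varphi(w,F(y))-\nabla\varphi(w,F(y))\cdot(F-F(y))
\]
belongs to $\D$, is nonnegative and vanishes at $y$. By the minimum principle,
$A[\varphi(w,F)]\ge\nabla\varphi(w,F)\cdot AF$. Applying \eqref{resolv} to the
coefficient of each power of $w$ in $\varphi(w,F)$, we obtain
\begin{equation}\label{tangent}
\E\varphi(V)\le\E\bigl[\varphi(W,F(z'))-c\,\nabla\varphi(W,F(z'))\cdot AF(z')\bigr].
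\end{equation}
Every smooth convex $\varphi$ is a limit in $C^1(Q)$ of polynomials convex on $Q$:
approximate $\varphi+\delta|\cdot|^2$ in $C^2(Q)$. So \eqref{tangent} holds for such
$\varphi$. A convex function lies above its tangent planes, so the right side is at
most $\E\varphi(V')$. Mollification gives the general case.
\end{proof}

Suppose, for example, that $\mu$ is a probability measure with $\mu Af=0$ for all
$f\in\D$. Take $W$ constant, $c=\eps$, and $z,z'$ with law $\mu$. Strassen's theorem
(Theorem \ref{strassen}) then couples $z$ and $z'$ so that
$\E[F(z')-\eps AF(z')\mid z]=F(z)$. This is an implicit Euler step for the martingale
problem, and it preserves $\mu$ exactly. In Section \ref{lifting}, $W$ will be the
past of the population.

\section{Representations of branching processes}\label{rep}

\subsection{The generators}
Let $E$ be a complete, separable metric space and let $0<r\le\infty$. A \emph{level
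function} is a nonnegative $\kappa\in C^1[0,\infty)$ that vanishes on $[q,\infty)$ for
some finite $q\le r$. Given a family $H$ of functions on $E$, the test functions are
\[
g(x,u)=\prod_{l=1}^m\bigl(1-h_l(x)\kappa_l(u)\bigr),
\]
where $h_l\in H$, the $\kappa_l$ are level functions, and $\sup h_l\kappa_l<1$. For
each $g$ there is a finite $r_g\le r$ with $g(x,u)=1$ for $u\ge r_g$. Let $B$, the
generator of the motion, act on $x$, and define
\[
Lg(x,u)=Bg(x,u)+2a(x)g(x,u)\int_u^r(g(x,v)-1)\,dv
+\bigl(a(x)u^2-b(x)u\bigr)\partial_ug(x,u).
\]

\begin{condition}\label{cond}\leavevmode
\begin{enumerate}
\item[(i)] $H$ consists of nonnegative, bounded, continuous functions. It is closed
under multiplication, separates points and has no common zero.
\item[(ii)] $B$ maps the span of $H\cup\{1\}$ linearly into the Borel functions on $E$
and satisfies the minimum principle.
\item[(iii)] $a$ and $b$ are Borel functions, and $a\ge0$.
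\item[(iv)] There is a Borel function $w:E\to[0,\infty)$ such that
$|Lg(x,u)|\le c_gw(x)$ for each test function $g$ and some constant $c_g$.
\end{enumerate}
\end{condition}

By the Lindel\"of property, some countable $H_0\subset H$ satisfies (i). Fix it,
together with a countable family of level functions that has the same properties on
$[0,r)$. Let $\mathcal R$ be the set of products $h(x)\kappa(u)$ from the two
families. Then $\mathcal R$ is countable and has the properties in (i) on
$E\times[0,r)$.

Let $S$ be the space of counting measures $\xi=\sum_i\delta_{(x_i,u_i)}$ on
$E\times[0,r)$ that integrate every function in $\mathcal R$. Let $S_0$ be the space
of measures $y$ on $E$ that integrate every function in $H_0$; if $r<\infty$, we
require $y$ to be a counting measure $\sum_i\delta_{x_i}$. With the $\sigma$-algebras
generated by evaluations, both are standard Borel spaces.

The generator of the particles with levels is given by
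\begin{equation}\label{Agen}
f_g(\xi)=\prod_ig(x_i,u_i),\qquad
Af_g(\xi)=\sum_iLg(x_i,u_i)\prod_{j\ne i}g(x_j,u_j).
\end{equation}
The series converges absolutely if $\sum_{u_i\le q}w(x_i)<\infty$ for all finite $q$.
At all other $\xi$ we put $Af_g(\xi)=0$.

For $r<\infty$, let $\alpha(y,\cdot)$ be the law on $S$ obtained by giving the points
of $y$ independent uniform levels in $[0,r)$. With
$\widehat g(x)=r^{-1}\int_0^rg(x,u)\,du$, the generator of the branching Markov
process acts on $\widehat f_g(y)=\prod_i\widehat g(x_i)$ by
\begin{equation}\label{Cfin}
C\widehat f_g(y)=\sum_i\bigl[B\widehat g+ra(\widehat g^{\,2}-\widehat g)
+(ra-b)(1-\widehat g)\bigr](x_i)\prod_{j\ne i}\widehat g(x_j).
\end{equation}
For $r=\infty$, let $\alpha(y,\cdot)$ be the law of a Poisson random measure with mean
measure $y(dx)\,du$. With $\beta(x)=\int_0^\infty(1-g(x,u))\,du$, the generator of the
Dawson--Watanabe superprocess acts on $\widehat f_g(y)=e^{-\langle\beta,y\rangle}$ by
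\begin{equation}\label{Cinf}
C\widehat f_g(y)=\langle-B\beta+a\beta^2-b\beta,\,y\rangle\,e^{-\langle\beta,y\rangle}.
\end{equation}
We need these two formulas only when $\langle w,y\rangle<\infty$.

\subsection{The representation theorem}
As in \cite{EK86}, Section 4.3, a measurable process $X$ solves the martingale problem
for an operator $A$ if, for each $f$ in the domain, $\E|Af(X_u)|$ is locally
integrable in $u$ and
\begin{equation}\label{mp}
\E[Zf(X_t)]=\E[Zf(X_s)]+\int_s^t\E[Z\,Af(X_u)]\,du
\end{equation}
for all $s\le t$ and all bounded $\sigma(X_u:u\le s)$-measurable $Z$. A measurable
modification of a solution is again a solution.

\begin{theorem}\label{main}
Assume Condition \ref{cond}, and let $0<r\le\infty$. Let $Y$ be a solution in $S_0$ of
the martingale problem for $C$ such that
\begin{equation}\label{moment}
\E\int_0^t\langle w,Y_s\rangle\,ds<\infty\qquad\text{for all }t\ge0.
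\end{equation}
Then an extension of the probability space carries a solution $\xi$ of the martingale
problem for $A$ such that
\begin{equation}\label{filter}
\Prob\{\xi_t\in\cdot\mid Y_s,\ s\le t\}=\alpha(Y_t,\cdot)\qquad\text{for every }t\ge0.
\end{equation}
If $r<\infty$, then $\xi$ can be chosen so that $\xi_t(\,\cdot\times[0,r))=Y_t$ for
all $t$. If $r=\infty$, then for each $t$ and each Borel $\phi$ with
$\langle|\phi|,Y_t\rangle<\infty$ almost surely,
\begin{equation}\label{lln}
\langle\phi,Y_t\rangle=\lim_{q\to\infty}\frac1q\int_{E\times[0,q]}\phi(x)\,
\xi_t(dx\,du)\qquad\text{a.s.}
\end{equation}
\end{theorem}

\begin{remark}
Theorem \ref{main} contains the results of \cite{KR11} described in the Introduction.
Take $H$ to be the nonnegative functions in the domain of $B$. Part (ii) of Condition
\ref{cond} holds because $B$ is there the generator of a Markov process. Part (i)
holds when the domain is a separating algebra containing the constants, and also in
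their Example 3.5. In general, its two separation properties are necessary for the
$f_g$ to separate points, which the Markov mapping theorem requires.

Their Condition 3.1 gives $|Bg|\le c_g\psi_B$, so (iv) holds with $w=\psi_B+a+|b|$.
For $r<\infty$ and finite populations, \eqref{moment} is then their (3.3), and we
obtain their Theorem 3.2. For $r=\infty$ and finite measures, we obtain the Poisson
representation of their Section 3.4.

The extra hypothesis of their Theorem 3.4, applied to $g=1-h\kappa$, gives
$h\le c_h\psi_B$ for $h\in H$. Hence $S_0$ contains every configuration that
integrates $\psi_B$, and (iv) holds with $w=\psi_B(1+a+|b|)$. Now \eqref{moment} is
their (3.4), and that theorem follows as well.

We do not use graph separability or the continuity of $Bh$. The inequality $ra\ge b$
is needed only to interpret $ra-b$ as a death rate.
\end{remark}

\begin{proof}[Proof of Theorem \ref{main}]
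We apply Theorem \ref{lift} to $\pi_t=\alpha(Y_t,\cdot)$. This process generates the
same filtration as $Y$, since $y$ can be read off from the mean measure of
$\alpha(y,\cdot)$.

Let $\D$ be the span of the $f_g$. It is an algebra containing the constants, because
$f_gf_{g'}=f_{gg'}$ and $f_1=1$. For $\phi\in\mathcal R$, we have
$\langle\phi,\xi\rangle=-\lim_{m\to\infty}m\log f_{1-\phi/m}(\xi)$. By the monotone
class theorem, these integrals determine each finite measure $\phi\,d\xi$, and hence
$\xi$. So countably many functions in $\D$ separate the points of $S$.

For $f\in\D$, let $f^i(x,u)=f(\xi-\delta_{(x_i,u_i)}+\delta_{(x,u)})$, a linear
combination of test functions. Except at those $\xi$ where we put $Af_g(\xi)=0$, the
linear extension of \eqref{Agen} is
\begin{multline*}
Af(\xi)=\sum_i\Bigl[Bf^i(x_i,u_i)+\bigl(a(x_i)u_i^2-b(x_i)u_i\bigr)\partial_uf^i(x_i,u_i)\\
+2a(x_i)\int_{u_i}^r\bigl(f(\xi+\delta_{(x_i,v)})-f(\xi)\bigr)\,dv\Bigr].
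\end{multline*}
In particular, the extension is well defined. If $f$ is minimal at $\xi$, the first
and third terms are nonnegative. The second vanishes, since either $u_i=0$ or $u_i$ is
an interior minimum of $f^i(x_i,\cdot)$. So $A$ satisfies the minimum principle.

Write $\alpha f(y)=\int f(\xi)\,\alpha(y,d\xi)$. Then $\alpha f_g=\widehat f_g$. If
$\langle w,y\rangle<\infty$, then $\alpha|Af_g|(y)\le c_g(1+r_g)\langle w,y\rangle$
and
\[
\alpha Af_g(y)=
\begin{cases}
\displaystyle\sum_i\Bigl(\frac1r\int_0^rLg(x_i,u)\,du\Bigr)
\prod_{j\ne i}\widehat g(x_j),&r<\infty,\\[3ex]
\displaystyle\Bigl\langle\int_0^\infty Lg(\cdot,u)\,du,\ y\Bigr\rangle\,
e^{-\langle\beta,y\rangle},&r=\infty.
\end{cases}
\]
The first line follows from independence, and the second from the Mecke formula
(\cite{LP18}, Theorem 4.1). Since $g$ is a finite sum of products, $B$ commutes with
integration in $u$. By \eqref{avg} and \eqref{avg2}, the two lines are therefore
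\eqref{Cfin} and \eqref{Cinf}. Thus $\alpha Af_g=C\widehat f_g$, and the martingale
problem for $Y$, together with \eqref{moment}, gives the hypothesis on $\pi$ in
Theorem \ref{lift}.

That theorem yields a solution $\xi$ satisfying \eqref{filter}. If $r<\infty$, then
\eqref{filter} implies that $\xi_t$ projects onto $Y_t$ almost surely. On the
exceptional event, replace $\xi_t$ by $Y_t\times\delta_0$. If $r=\infty$, then
\eqref{lln} is the law of large numbers for a Poisson random measure.
\end{proof}

\section{The lifting theorem}\label{lifting}

\begin{theorem}\label{lift}
Let $S$, $\D$ and $A$ be as in Section \ref{step}, and suppose that countably many
functions in $\D$ separate the points of $S$. Let $\pi$ be a measurable process with
values in the probability measures on $S$, and let $\F_t=\sigma(\pi_s:s\le t)$.
Suppose that, for each $f\in\D$, $\E[\pi_u|Af|]$ is locally integrable in $u$ and
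\begin{equation}\label{hyp}
\E[Z\pi_tf]=\E[Z\pi_sf]+\int_s^t\E[Z\pi_uAf]\,du
\end{equation}
for all $s\le t$ and all bounded $\F_s$-measurable $Z$. Then an extension of the
probability space carries a solution $X$ of the martingale problem for $A$ such that
$\Prob\{X_t\in\cdot\mid\F_t\}=\pi_t$ for every $t\ge0$.
\end{theorem}

\begin{remark}
A pre-generator in the sense of \cite{KR11} extends linearly to an operator satisfying
the minimum principle. Taking $\pi_t=\alpha(Y_t,\cdot)$ therefore also gives parts (a)
and (b) of their Theorem A.15, the existence and filtering statements of the Markov
mapping theorem.
\end{remark}

\begin{proof}[Proof of Theorem \ref{lift}]
Joint measurability of $\pi$ involves only countably many events. So $\pi_t$ is a
Borel function of $(t,\theta)$ for some random variable $\theta\in[0,1]$. It is enough
to construct the joint law of $\theta$ and $X$, since $X$ can then be realized on an
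extension of the original space (\cite{Kal02}, Theorem 6.10).

Put $\mu_t=\E\pi_t$ and $\nu_t=\int_0^t\mu_s\,ds$. Choose a countable algebra
$\D_0=\{f_1,f_2,\dots\}\subset\D$ over the rationals that contains $1$, separates
points, and is dense in $\D$ for each seminorm $\nu_t(|f|+|Af|)$. This is possible
because $L^1(\nu_t)$ is separable. The injection $z\mapsto(f_j(z))_{j\ge1}$ identifies
$S$ with a Borel subset of its compact closure $K\subset\R^{\mathbb N}$
(\cite{Kec95}, Corollary 15.2). By the Stone--Weierstrass theorem, $\D_0$ is dense in
$C(K)$. It is therefore dense in $L^1$ and $L^2$ of every finite measure on $S$.

\medskip\noindent\emph{Step 1: A resolvent identity.}
Fix $n\ge1$ and choose $\eps=\eps_n>0$ so small that
\begin{equation}\label{epschoice}
\eps\,\nu_n\bigl(1+|Af_1|+\dots+|Af_n|\bigr)\le1/n .
\end{equation}
Let $\sigma_0=0$, and let $\sigma_1<\sigma_2<\cdots$ be the points of a Poisson
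process of rate $1/\eps$, independent of $\theta$. Set $\tau_k=\sigma_k\wedge n$ and
$\chi_k=\one_{\{\sigma_k<n\}}$.

Let $\G_k$ be the past at time $\tau_k$. Precisely, it consists of the events in
$\sigma(\theta,\sigma_1,\dots,\sigma_k)$ whose section at each fixed value of
$(\sigma_1,\dots,\sigma_k)$ lies in $\F_{\tau_k}$. These $\sigma$-algebras increase
with $k$, and $\pi_{\tau_k}$ and $\chi_k$ are $\G_k$-measurable. As a
sub-$\sigma$-algebra of a countably generated one, $\G_k$ is generated up to null sets
by a single random variable $W_k\in[0,1]$.

For $f\in\D$ and bounded $\G_k$-measurable $Z$, we claim that
\begin{equation}\label{tick}
\E[Z\pi_{\tau_k}f]=\E\bigl[Z\pi_{\tau_{k+1}}(f-\eps\chi_{k+1}Af)\bigr].
\end{equation}
Condition on $\sigma_1,\dots,\sigma_k$. If $\sigma_k\ge n$, there is nothing to prove.
If $\sigma_k=s<n$, then $Z$ is $\F_s$-measurable. By \eqref{hyp}, $m(u)=\E[Z\pi_uf]$
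is absolutely continuous on $[s,n]$, with $m'(u)=\E[Z\pi_uAf]$. The claim follows from
\[
\E\,m(\tau_{k+1})-m(s)=\int_s^nm'(u)e^{-(u-s)/\eps}\,du
=\eps\,\E[\chi_{k+1}m'(\sigma_{k+1})].
\]

\medskip\noindent\emph{Step 2: The chain.}
For each $k$, draw $z_k$ from $\pi_{\tau_k}$. This specifies the law of $(W_k,z_k)$,
and we now choose a new coupling of these laws. Let $F=(f_1,\dots,f_n)$ and
\[
V=\bigl(W_k,F(z_k)\bigr),\qquad
V'=\bigl(W_k,\,F(z_{k+1})-\eps\chi_{k+1}AF(z_{k+1})\bigr).
\]
Here $V'$ is almost surely a function of $(W_{k+1},z_{k+1})$. By \eqref{tick}, Lemma
\ref{convex} and Theorem \ref{strassen}, the laws of $V$ and $V'$ have a coupling with
$\E[V'\mid V]=V$. Extend this coupling by drawing $(W_k,z_k)$ and $(W_{k+1},z_{k+1})$
independently from their conditional laws given $V$ and $V'$, respectively. Then
$\E[V'\mid W_k,z_k]=V$. The first coordinates of $V$ and $V'$ form a bounded
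martingale with equal second moments, so they coincide. Thus $W_k$ is still the same
function of $W_{k+1}$.

Let $(W_k,z_k)_{k\ge0}$ be the Markov chain with these laws for consecutive pairs.
Each $W_k$ has its original law and determines its predecessors as before, so the
whole sequence $(W_k)$ has its original law. We may therefore realize the chain with
the original $W_k$, on an extension of the space. By construction,
\begin{equation}\label{chainlaw}
\Prob\{z_k\in\cdot\mid\G_k\}=\pi_{\tau_k},
\end{equation}
and for $f\in\{f_1,\dots,f_n\}$,
\begin{equation}\label{chainmg}
f(z_k)-\eps\sum_{i=1}^k\chi_iAf(z_i)\quad
\text{is a martingale in the filtration of the chain.}
\end{equation}
Define $X^n_t=z_{\lfloor t/\eps\rfloor}$. Note that $\tau_{\lfloor t/\eps\rfloor}\to t$
in probability as $n\to\infty$.

\medskip\noindent\emph{Step 3: Tightness.}
Let $N_u$ be Poisson with mean $u/\eps$. For $k\ge1$, the density of $\sigma_k$ at $u$
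is $\eps^{-1}\Prob\{N_u=k-1\}$. So for Borel $G\ge0$, \eqref{chainlaw} gives
\[
\eps\sum_{1\le k\le t/\eps}\E[\chi_kG(z_k)]
\le\int_0^n\Prob\{N_u<t/\eps\}\,\mu_uG\,du
\le\nu_{t+1}G+(t+1)\eps\,\nu_nG,
\]
where we used Chebyshev's inequality for $u\ge t+1$. Take $G=|Af-g|$, with $f\in\D_0$
and $g$ bounded and Borel. The last term tends to $0$ by \eqref{epschoice}, and
$\Prob\{\chi_{\lfloor t/\eps\rfloor}=0\}\to0$. Hence
\begin{equation}\label{key}
\limsup_{n\to\infty}\ \eps\sum_{1\le k\le t/\eps}\E|\chi_kAf(z_k)-g(z_k)|
\le\nu_{t+1}|Af-g| .
\end{equation}

Let $T_n$ be uniformly bounded stopping times of $X^n$, let $\delta_n\downarrow0$, and
let $f\in\D_0$. For large $n$, optional stopping in \eqref{chainmg}, applied to $f$
and $f^2$, gives
\[
\E\bigl(f(X^n_{T_n+\delta_n})-f(X^n_{T_n})\bigr)^2
\le\eps\,\E\sum_{T_n<k\eps\le T_n+\delta_n}
\chi_k\bigl(|A(f^2)|+2\|f\|_\infty|Af|\bigr)(z_k).
\]
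The sum has at most $1+\delta_n/\eps$ terms. So the right side would tend to $0$ if
$Af$ and $A(f^2)$ were bounded. By \eqref{key}, we may replace them with bounded
functions at an arbitrarily small cost. By Theorem \ref{aldous}, $\{X^n\}$ is tight in
the Skorohod space $D_K[0,\infty)$. Pass to a subsequence along which
$(\theta,X^n)\Rightarrow(\theta,X)$. Let $J$ be the set of times at which $X$ is almost
surely continuous; its complement is countable.

\medskip\noindent\emph{Step 4: Conditional distributions.}
Let $f\in\D_0$, let $Z$ be bounded and $\F_s$-measurable, and let $s<t\in J$. The law
of $\theta$ does not depend on $n$, so approximating $Z$ in $L^1$ by continuous
functions of $\theta$ shows that $\E[Zf(X^n_t)]\to\E[Zf(X_t)]$. Put
$k=\lfloor t/\eps\rfloor$. Since $Z\one_{\{\tau_k\ge s\}}$ is $\G_k$-measurable,
\eqref{chainlaw} gives
\[
\E[Zf(X_t)]=\lim_{n\to\infty}\E\bigl[Z\one_{\{\tau_k\ge s\}}\pi_{\tau_k}f\bigr]
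=\E[Z\pi_tf].
\]
For the last equality, note that the clock is independent of $\theta$ and that
$u\mapsto\E[Z\pi_uf]$ is continuous on $[s,\infty)$. Letting $t\downarrow s$ in $J$,
we find $\Prob\{X_s\in\cdot\mid\F_s\}=\pi_s$ for every $s$. In particular, $X_s$ has
law $\mu_s$ and lies in $S$ almost surely. Replacing $X_s$ by a fixed point of $S$
when it does not, we obtain a measurable $S$-valued modification.

\medskip\noindent\emph{Step 5: The martingale property.}
Let $f,g\in\D_0$, let $s_1\le\dots\le s_m\le s<t$ belong to $J$, and let
$Z=\phi(X_{s_1},\dots,X_{s_m})$, with $\phi\in C(K^m)$ and $|\phi|\le1$. The sum
$\eps\sum_{s<k\eps\le t}g(z_k)$ differs from $\int_s^tg(X^n_u)\,du$ by at most
$2\eps\|g\|_\infty$. So \eqref{chainmg}, \eqref{key} and weak convergence give
\[
\Bigl|\E\Bigl[Z\Bigl(f(X_t)-f(X_s)-\int_s^tg(X_u)\,du\Bigr)\Bigr]\Bigr|
\le\nu_{t+1}|Af-g| .
\]
Letting $g\to Af$ in $L^1(\nu_{t+1})$ proves \eqref{mp} for these $f$, $Z$, $s$ and
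$t$. Right continuity in $K$ and the monotone class theorem extend it to all $s$, $t$
and $Z$.

Finally, let $f\in\D$ be arbitrary, and fix $s$ and $Z$ as in \eqref{mp}. We must show
that
\[
\Phi_f(t)=\E[Zf(X_t)]-\int_s^t\E[Z\,Af(X_u)]\,du,\qquad t\ge s,
\]
is constant. By the choice of $\D_0$, on each bounded interval $\Phi_f$ is an $L^1$
limit of constant functions $\Phi_h$ with $h\in\D_0$. So it is constant almost
everywhere, and it remains to check right continuity. For $h\in\D_0$, the function
$v\mapsto\mu_v[(f-h)^2]$ is continuous by \eqref{hyp}, and $h(X_v)$ is right
continuous in $L^1$. Therefore
\[
\limsup_{v\downarrow t}\E|f(X_v)-f(X_t)|\le2\bigl(\mu_t[(f-h)^2]\bigr)^{1/2}.
\]
The right side can be made arbitrarily small, since $\D_0$ is dense in $L^2(\mu_t)$.
\end{proof}

\appendix
\section{Two classical results}

\subsection{Martingale couplings}
The following is a case of Theorem 8 of Strassen \cite{Str65}. We include the usual
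Hahn--Banach argument.

\begin{theorem}\label{strassen}
Let $V$ and $V'$ be random vectors in $\R^d$, with $V$ bounded and $V'$ integrable. If
$\E\varphi(V)\le\E\varphi(V')$ for all convex Lipschitz $\varphi$, then their laws
have a coupling in which $\E[V'\mid V]=V$.
\end{theorem}

\begin{proof}
Let $V$ take values in the compact set $Q$. Consider the continuous functions $G(x,y)$
on $Q\times\R^d$ that are bounded by a multiple of $1+|y|$. On the subspace of
functions
\[
G(x,y)=p(x)+q(y)+h(x)\cdot(y-x),\qquad p,q,h\text{ continuous},
\]
put $\ell(G)=\E p(V)+\E q(V')$. If $G\ge0$, then
$\varphi(y)=\max_{x\in Q}\{-p(x)-h(x)\cdot(y-x)\}$ is convex and Lipschitz, with
$\varphi\le q$ everywhere and $\varphi\ge-p$ on $Q$. Hence
$\ell(G)\ge\E\varphi(V')-\E\varphi(V)\ge0$. So $\ell$ is well defined and positive.

The subspace contains $1+|y|$, so $\ell$ extends to a positive functional on the whole
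space. On functions of compact support, the extension is given by a measure $\lambda$.
For continuous cutoffs $\eta_R(y)\uparrow1$, $|\ell(G)-\ell(G\eta_R)|$ is at most a
multiple of $\E[(1+|V'|)(1-\eta_R(V'))]$, which tends to $0$. So
$\ell(G)=\int G\,d\lambda$ for all $G$. Thus $\lambda$ has the required marginals, and
$\int h(x)\cdot(y-x)\,d\lambda=0$ for all continuous $h$.
\end{proof}

\subsection{Tightness}
We use Aldous's criterion \cite{Ald78} in the following form (see \cite{Kal02},
Chapter 16).

\begin{theorem}\label{aldous}
Let $X^n$ be c\`adl\`ag processes in a compact metric space $(K,\rho)$. Suppose that
$\rho(X^n_{T_n},X^n_{T_n+\delta_n})\to0$ in probability whenever the $T_n$ are
uniformly bounded stopping times of the $X^n$ and $\delta_n\downarrow0$ are constants.
Then $\{X^n\}$ is tight in $D_K[0,\infty)$.
\end{theorem}

\end{document}
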